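\documentclass[12pt,leqno]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{theor}{Theorem}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ka}{\mathcal{A}}
\newcommand{\ks}{\mathcal{S}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}

\title{A formula for smooth tropical surfaces\\ with infinitely many tropical lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vigeland's theorem that, in every degree, there is an open cone of smooth tropical surfaces containing infinitely many tropical lines. His construction by cutting and gluing triangulations is replaced by one explicit tropical polynomial. We also give a short proof of his theorem on the two rulings of a smooth tropical quadric.
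\end{abstract}

\section{Introduction}
Lines on surfaces provide a good test of how closely tropical geometry follows classical geometry. For smooth surfaces in complex projective space, the basic facts are these:
\begin{enumerate}[(I)]
\item Two lines pass through each point of a quadric.
\item From degree three on, the number of lines is finite.
\end{enumerate}

Vigeland \cite{Vig} found that (I) survives in the tropical setting, in the following form:

\begin{theor}
Exactly one $2$-cell of a smooth tropical quadric $X$ is compact, and each point of this cell lies on two distinct tropical lines contained in $X$.
\end{theor}

His main theorem \cite[Theorem 9.2]{Vig} says that (II) fails, and that the failure persists when the coefficients are perturbed:

\begin{theor}
In each degree $\delta\geq1$, the secondary fan has a full-dimensional cone all of whose points define smooth tropical surfaces containing a two-point family of tropical lines. In particular, these surfaces contain infinitely many tropical lines.
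\end{theor}

These families have since been studied with regard to classification (e.g.\ \cite{PV,JPS}) and to lifting (e.g.\ \cite{BK,BS}). For their existence in all degrees, the later papers known to us refer back to \cite{Vig}. The work there lies in completing a certain tetrahedron to a regular elementary triangulation of the Newton polytope. A slab of the polytope is cut into five pieces, which are triangulated as joins and glued together. The result is then extended layer by layer, each layer being cut into three more pieces, and the lifting function is adjusted at each gluing.

We show that all of this can be replaced by the formula
\begin{equation}\label{eq:f}
f(x)=\max_{a}\Bigl\{\inner{a}{x}-\tfrac12h(a)\bigl(h(a)-1\bigr)\Bigr\},\qquad h(a)=(\delta+1)^2a_1-(\delta+1)a_2+a_3,
\end{equation}
where $a$ runs through the exponent vectors of degree at most $\delta$. One exchange argument shows that the surface is smooth, and evaluating $f$ at the point $(2\delta^2+4,3,0)$ produces the tetrahedron. The proof is the same for all $\delta$, and uses only the definitions.

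The tetrahedron, the way it gives rise to a family of lines, and the choice of lines on the quadric are all due to Vigeland. Exchanges of the kind we use are familiar from quadratic Gr\"obner bases of Veronese ideals; see \cite[Chapter 14]{Stu} and, for lexicographic orders, \cite{DN}. Related triangulations, built by successive refinement, occur in the work of Itenberg and Viro \cite{IV} and in the chimney construction of \cite{HPPS}. Our contribution is the lifting function in \eqref{eq:f} and the direct verification it allows.

Section \ref{section:trop} fixes the terminology. In Section \ref{section:construction} we prove that \eqref{eq:f} defines a smooth surface, and in Section \ref{section:exits} we locate the tetrahedron. Section \ref{section:quad} treats quadrics and is not needed for the main theorem, whose proof is completed in Section \ref{section:higher}.

\section{Tropical surfaces and tropical lines}\label{section:trop}
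\subsection{Surfaces and their subdivisions}
Fix an integer $\delta\geq1$. Let $\Ga_\delta=\conv(\{0,\delta e_1,\delta e_2,\delta e_3\})$ and $\ka=\Ga_\delta\cap\zz^3$. We give each $a\in\zz^3$ the fourth coordinate $a_4=\delta-a_1-a_2-a_3$, so that $a\in\ka$ if and only if all four coordinates are non-negative.

A {\em lifting function} $\la\in\rr^\ka$ determines the tropical polynomial
\begin{equation*}
f_\la(x)=\max_{a\in\ka}\{\la_a+\inner{a}{x}\},\qquad x\in\rr^3.
\end{equation*}
Write $M_\la(x)$, or just $M(x)$, for the set of $a\in\ka$ whose term attains the maximum at $x$. The {\em tropical surface of degree $\delta$} defined by $\la$ is
\begin{equation*}
X_\la=\{x\in\rr^3 : |M(x)|\geq2\}.
\end{equation*}
The polytopes $\conv(M(x))$ are the projections of the top faces of the convex hull of the points $(a,\la_a)$. They are the cells of the {\em regular subdivision} $\ks_\la$ of $\Ga_\delta$. The surface is {\em smooth} if every $3$-cell of $\ks_\la$ is {\em elementary}, i.e., a lattice tetrahedron of volume $\frac16$.

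The sets $K(\ks_\la)=\{\mu\in\rr^\ka:\ks_\mu=\ks_\la\}$ are the (relatively open) cones of the {\em secondary fan} $\Phi(\Ga_\delta)$; see \cite[Chapter 7]{GKZ}. We need one standard fact about them.

\begin{lem}\label{lem:open}
If $X_\la$ is smooth, then $K(\ks_\la)$ is an open cone in $\rr^\ka$.
\end{lem}
\begin{proof}
An elementary tetrahedron $T$ contains no lattice points but its vertices. Hence $T\in\ks_\mu$ if and only if the affine function agreeing with $\mu$ at these vertices is strictly larger than $\mu$ on the rest of $\ka$. As $T$ runs through the $3$-cells of $\ks_\la$, this describes $K(\ks_\la)$ by finitely many strict linear inequalities.
\end{proof}

\subsection{Lines}
Put $\omega_i=-e_i$ for $i=1,2,3$, and $\omega_4=e_1+e_2+e_3$. Let $\{i,j,k,l\}=\{1,2,3,4\}$, and let $q=p+t(\omega_i+\omega_j)$, where $p\in\rr^3$ and $t\geq0$. A {\em tropical line} consists of such a segment $pq$, the rays from $q$ in the directions $\omega_i,\omega_j$, and the rays from $p$ in the directions $\omega_k,\omega_l$. It is {\em degenerate} if $t=0$. A {\em two-point family} is an infinite set of tropical lines having two distinct points in common.

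To find rays on a surface we use the following observation (cf.\ \cite[Lemma 5.1]{Vig}).

\begin{lem}\label{lem:ray}
Let $1\leq i\leq4$. If $a\in M(x)$ and $a_i=0$, then $a\in M(x+t\omega_i)$ for all $t\geq0$.
\end{lem}
\begin{proof}
For every $b\in\ka$ we have $\inner{a-b}{\omega_i}=b_i-a_i\geq0$.
\end{proof}

\section{Constructing a smooth surface}\label{section:construction}
In this section and the next, $\la$ is the lifting function of \eqref{eq:f}. That is, with $N=\delta+1$,
\begin{equation}\label{eq:la}
\la_a=-\varphi(h(a)),\qquad \varphi(t)=\tfrac12t(t-1),\qquad h(a)=N^2a_1-Na_2+a_3.
\end{equation}
Since $\delta<N$ and $\delta N+\delta<N^2$, the function $h$ is injective on $\ka$, and it orders $\ka$ {\em lexicographically} according to the triples $(a_1,-a_2,a_3)$.

\begin{lem}\label{lem:exchange}
Suppose $a,b\in M(x)$ and $a+b=c+d$, where $c,d\in\ka$. Then $h(c)$ does not lie strictly between $h(a)$ and $h(b)$.
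\end{lem}
\begin{proof}
At $x$, the terms of $c$ and $d$ add up to at most the sum of the terms of $a$ and $b$. The parts involving $x$ cancel, and since $h(d)=h(a)+h(b)-h(c)$ we are left with
\begin{equation*}
0\geq\la_c+\la_d-\la_a-\la_b=\bigl(h(c)-h(a)\bigr)\bigl(h(b)-h(c)\bigr).\qedhere
\end{equation*}
\end{proof}

\begin{prop}\label{prop:smooth}
Each set $M(x)$ has at most four elements, and if it has four, they are the vertices of an elementary tetrahedron. Hence $X_\la$ is smooth.
\end{prop}
\begin{proof}
List the elements of $M(x)$ according to their values of $h$. Call a pair of neighbours in the list a {\em step}, and define its {\em level} to be the first index $i\in\{1,2,3\}$ at which their coordinates differ. We claim that
\begin{center}
there is at most one step of level $i$, and it changes coordinate $i$ by $\pm1$.
\end{center}
This implies the proposition: there are at most three steps, and if there are three, their difference vectors form a triangular matrix with diagonal entries $\pm1$.

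To prove the claim, fix a level $i$ which occurs. Order $\ka$ by increasing $h$ if $i=1,3$, and by decreasing $h$ if $i=2$, and denote this order by $\prec$. Thus if two points first differ in coordinate $i$, the one with the smaller $i$-th coordinate comes first. Let $a\prec a'$ be the first step of level $i$, and let $b'\prec b$ be the last, possibly the same one.

We have $b_i>b'_i\geq0$. Also, $a_k>0$ for some $k$ with $i<k\leq4$, because $a$ and $a'$ have the same coordinate sum, agree before index $i$, and satisfy $a_i<a'_i$. We can therefore move one unit of $a$ from coordinate $k$ to coordinate $i$, and one unit of $b$ from coordinate $i$ to coordinate $k$. This gives $c,d\in\ka$ respectively, with $c+d=a+b$ and $a\prec c$. Lemma \ref{lem:exchange} excludes $c\prec b$, so
\begin{equation*}
a'\preceq b\preceq c.
\end{equation*}
Now $a'$ and $c$ agree before index $i$, so $a'\preceq c$ gives $a'_i\leq c_i=a_i+1$. Hence $a'_i=a_i+1$, and $a'$ and $c$ have the same first $i$ coordinates. As the order is lexicographic, all points between $a'$ and $c$ share these coordinates. So there is no step of level $i$ between $a'$ and $b$, and the claim follows.
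\end{proof}

\section{A tetrahedron with four exits}\label{section:exits}
Let $\Omega$ be the tetrahedron with vertices
\begin{equation*}
O=(0,0,0),\qquad P=(0,0,1),\qquad Q=(0,1,\delta-1),\qquad R=(1,\delta-1,0).
\end{equation*}
This is Vigeland's tetrahedron with the first two coordinates interchanged. It has an edge in every facet of $\Ga_\delta$ (in his terminology, four {\em exits}), since
\begin{equation}\label{eq:exits}
a_1=a_2=0\ \text{ at $O,P$},\qquad a_3=0\ \text{ at $O,R$},\qquad a_4=0\ \text{ at $Q,R$}.
\end{equation}

\begin{prop}\label{prop:omega}
For $v=(2\delta^2+4,3,0)$ we have $M(v)=\{O,P,Q,R\}$. Hence $\Omega\in\ks_\la$.
\end{prop}
\begin{proof}
Since $|M(v)|\leq4$, it suffices to show that $\varphi(h(a))\geq\inner{a}{v}$ for all $a\in\ka$, with equality at $O,P,Q,R$. Note that $\varphi(t)$ decreases for $t\leq0$ and increases for $t\geq1$.

$\bullet\;a_1=a_2=0$: Here $\varphi(h(a))=\varphi(a_3)\geq0=\inner{a}{v}$, with equality at $O$ and $P$.

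$\bullet\;a_1=0$, $a_2\geq1$: Here $a_3\leq(\delta-1)a_2$, so $h(a)\leq-2a_2$ and
\begin{equation*}
\varphi(h(a))\geq a_2(2a_2+1)\geq3a_2=\inner{a}{v}.
\end{equation*}
Equality holds throughout at $Q$.

$\bullet\;a_1\geq1$: Here $a_2\leq(\delta-1)a_1$, so $h(a)\geq2Na_1$ and
\begin{equation*}
\varphi(h(a))\geq Na_1(2Na_1-1)\geq N(2N-1)a_1=(2\delta^2+4)a_1+3(\delta-1)a_1\geq\inner{a}{v}.
\end{equation*}
Equality holds throughout at $R$.
\end{proof}

\section{Tropical lines on quadrics}\label{section:quad}
In this section $X$ is an arbitrary smooth tropical surface of degree $2$. We use the standard duality between $X$ and its triangulation (see \cite[Section 3.1]{MS}): the $2$-cells of $X$ are the sets $\{x: a,b\in M(x)\}$, one for each edge $ab$ of the triangulation, and such a cell is compact exactly when $ab$ lies in no facet of $\Ga_2$.

\begin{theo}
The quadric $X$ has exactly one compact $2$-cell, and each point $p$ of this cell lies on two distinct tropical lines contained in $X$.
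\end{theo}
\begin{proof}
An edge $ab$ lies in no facet if and only if $a_i+b_i\geq1$ for $i=1,\dotsc,4$. As these four numbers add up to $4$, this says that the midpoint of $ab$ is $m=(\frac12,\frac12,\frac12)$. At most one edge has this midpoint. On the other hand, $m$ lies in some tetrahedron of the triangulation. This tetrahedron is elementary, so the barycentric coordinates of $m$ belong to $\frac12\zz$. Since $m\notin\zz^3$, two of them equal $\frac12$, and $m$ is the midpoint of an edge $ab$. This proves the first statement.

Name the indices so that $a_i=a_k=1$ and $b_j=b_l=1$, and consider the points $p+t(\omega_i+\omega_j)$, $t\in\rr$. For $c\in\ka$, the term of $c$ minus the term of $a$ is an affine function of $t$ with slope $1-c_i-c_j$. This slope is $1$ if $c_i=c_j=0$, it is $-1$ if $c_k=c_l=0$, and otherwise (for instance if $c=b$) it is $0$. Hence $a$ and $b$ attain the maximum along a segment $p^-p^+$ containing $p$, and there are
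\begin{equation*}
c\in M(p^+)\ \text{ with $c_i=c_j=0$},\qquad d\in M(p^-)\ \text{ with $d_k=d_l=0$}.
\end{equation*}
Each of the four coordinates vanishes at $a$ or at $b$. By Lemma \ref{lem:ray}, $X$ therefore contains the rays from $p^+$ in the directions $\omega_i,\omega_j$ and those from $p^-$ in the directions $\omega_k,\omega_l$. This gives one tropical line through $p$, and interchanging $j$ and $l$ gives another.

The two lines pair off their rays differently, so they can coincide only if both are degenerate, with vertex $p$. By smoothness $M(p)=\{a,b,c,d\}$ is then the vertex set of a tetrahedron, and both constructions yield the same pair $\{c,d\}$. The numbers $s_r=c_r+d_r$ thus satisfy $s_i+s_j=s_k+s_l=s_i+s_l=2$. Hence $s_i=s_k$ and $s_j=s_l$, giving the affine dependence $c+d=s_ia+s_jb$, a contradiction.
\end{proof}

\section{Tropical lines on surfaces of arbitrary degree}\label{section:higher}
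We can now prove the main theorem.

\begin{theo}\label{theo:main}
Let $\delta\geq1$, and let $\la$ be given by \eqref{eq:la}. Then $K(\ks_\la)$ is a full-dimensional cone of $\Phi(\Ga_\delta)$, and for every $\mu\in K(\ks_\la)$ the surface $X_\mu$ is smooth of degree $\delta$ and contains a two-point family of tropical lines.
\end{theo}
\begin{proof}
Smoothness and full dimension follow from Proposition \ref{prop:smooth} and Lemma \ref{lem:open}. By Proposition \ref{prop:omega} we have $\Omega\in\ks_\la=\ks_\mu$, so $O,P,Q,R\in M_\mu(w)$ for some $w\in\rr^3$. By \eqref{eq:exits} and Lemma \ref{lem:ray}, $X_\mu$ contains the rays from $w$ in the directions $\omega_3$ and $\omega_4$, as well as the whole quadrant
\begin{equation*}
w+\rr_{\geq0}\,\omega_1+\rr_{\geq0}\,\omega_2.
\end{equation*}
For every $t\geq0$, the tropical line with vertices $w$ and $w+t(\omega_1+\omega_2)$ lies in the union of these three sets. These lines are distinct, and all of them pass through $w$ and $w+\omega_3$.
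\end{proof}

\begin{ex}
For $\delta=3$, formula \eqref{eq:f} gives the cubic below, where quotation marks indicate tropical operations and the minus signs belong to the coefficients:
\begin{multline*}
``0+0z-1z^2-3z^3-10y-6yz-3yz^2-36y^2-28y^2z-78y^3\\
-120x-136xz-153xz^2-66xy-78xyz-28xy^2\\
-496x^2-528x^2z-378x^2y-1128x^3\,".
\end{multline*}
At $(22,3,0)$ the maximum is $0$, attained by the constant term and the terms in $z$, $yz^2$ and $xy^2$. The surface is smooth, and for each $t\geq0$ it contains the tropical line with vertices $(22,3,0)$ and $(22-t,3-t,0)$.
\end{ex}

\end{document}
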